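# Optimal bases for Borel dichromatic number and Borel order dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghavan and Xiao characterized uncountable Borel dichromatic number and uncountable Borel order dimension by continuum many basic objects. We show that the least possible number of basic objects is exactly the dominating number $\mathfrak d$. We extend their dichotomy for minimal homomorphisms from Borel to analytic digraphs, and show that for these maps the least number is exactly $\mathfrak c$. We also settle the finite thresholds: Borel dimension greater than $2$ is characterized by a single object, while Borel dimension at most $k$ is $\mathbf\Sigma^1_2$-complete for each finite $k\ge3$. Finally, Turing reducibility has the largest Borel dimension among locally countable Borel quasi orders.

## 1. Introduction

### Definitions

An *analytic digraph* $G=(X,R)$ is an irreflexive analytic relation on a Polish space. When necessary, a Borel subset of a Polish space is given a finer Polish topology with the same Borel sets.

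A *closed walk of length $k$* is a tuple $(x_i)_{i\in\mathbb Z_k}$ with $x_iRx_{i+1}$ for all $i$. It is an *induced cycle* if $x_iRx_j$ holds only for $j=i+1$. A set is *acyclic* if it contains no closed walk. We write $\vec\chi_B(G)$ for the least number of acyclic Borel sets covering $X$.

A homomorphism is *minimal* if it sends induced cycles to induced cycles. We write $H\le_BG$ (respectively $H\le_cG$) if there is a Borel (respectively continuous) homomorphism from $H$ to $G$. A *basis* for a class, under a given kind of map, is a subfamily such that every member of the class receives such a map from a member of the subfamily.

Let $\mathcal F=\{f\in\omega^\omega:f\ge2\}$ and $X_f=\prod_n\mathbb Z_{f(n)}$. A *selector* $E$ assigns to each initial segment $f{\restriction}n$ a word $s^f_n\in\prod_{i<n}\mathbb Z_{f(i)}$. The digraph $\mathcal G_0(E,f)$ on $X_f$ has the edges
$$s_n^f\,i\,y\ \longrightarrow\ s_n^f\,(i+1)\,y ,$$
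where juxtaposition denotes concatenation. Such an edge has *level* $n$.

An *extension* of a quasi order $P=(X,\le)$ is a quasi order containing $\le$ with the same associated equivalence relation. For Borel $P$, the *Borel dimension* $\dim_BP$ is the least size of a family of Borel extensions $\le_i$ such that for all $p,q$ there is $i$ with $q\le p$ or $p\le_iq$.

The vertices of the digraph $\operatorname{Inc}P$ are the incomparable pairs, and $(p,q)\to(p',q')$ is an edge when $q\le p'$. By [RX, §2],
$$\vec\chi_B(\operatorname{Inc}P)\le\dim_BP\le1+\vec\chi_B(\operatorname{Inc}P).\tag{1}$$

For a digraph $G=(X,R)$, let $P(G)$ be the order on $2\times X$ whose strict relations are $(0,x)<(1,y)$ for $xRy$. A homomorphism from $G$ to $\operatorname{Inc}P$ is the same thing as an order-preserving map from $P(G)$ to $P$ that keeps each pair $(0,x),(1,x)$ incomparable. These are the morphisms of [RX].

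A *test family for $\dim_B>\kappa$* is a family of analytic digraphs with $\vec\chi_B>\kappa$ such that, whenever $\dim_BP>\kappa$, some member is $\le_B\operatorname{Inc}P$.

### Previous results

Generalizing the $\mathbb G_0$ dichotomy [KST], Raghavan and Xiao [RX] proved the following. If $G$ is analytic and $\vec\chi_B(G)>\aleph_0$, then for every selector $E$ there is $f$ with $\mathcal G_0(E,f)\le_cG$. If $G$ is Borel, the homomorphism can be taken minimal. They deduced a test family of size $\mathfrak c$ for $\dim_B>\aleph_0$. They asked:

1. Can minimality be achieved for analytic $G$?
2. Can the Borel quasi orders of countable, finite or bounded Borel dimension be classified?
3. Does Turing reducibility have the largest Borel dimension among locally countable Borel quasi orders?

Matos-Wiederhold [MW] showed that $\vec\chi_B\le k$ is $\mathbf\Sigma^1_2$-complete for finite $k\ge2$. He asked whether every basis for $\vec\chi_B>\aleph_0$ has size $\mathfrak c$, noting that even the existence of a countable basis was open. He also asked for complexity results about Borel dimension.

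### New results

**Theorem A.** For an analytic digraph $G$, exactly one of the following holds.

1. $\vec\chi_B(G)\le\aleph_0$.
2. For every selector $E$ there are $f\in\mathcal F$, either constant or strictly increasing, and a continuous minimal homomorphism from $\mathcal G_0(E,f)$ to $G$.

Fix words $\eta_n\in\omega^n$ such that every word in $\omega^{<\omega}$ is extended by some $\eta_n$. Let $D_f$ be $\mathcal G_0(E,f)$ for the selector $s_n^f=\eta_n\bmod f$, reduced coordinatewise. Let $\mathbb U$ be the class of analytic digraphs with $\vec\chi_B>\aleph_0$. Recall that $\mathfrak d$ is the cofinality of $\omega^\omega$, under either pointwise domination or eventual domination $\le^*$.

**Theorem B.**

(a) The least size of a basis for $\mathbb U$ under homomorphisms is $\mathfrak d$. If $\mathcal D\subseteq\mathcal F$ is pointwise cofinal, then $\{D_{h!}:h\in\mathcal D\}$ is a basis.

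(b) The homomorphism order on $\mathbb U$ is downward directed and has no minimal element. Its reverse is Tukey equivalent to $\omega\times(\omega^\omega,\le^*)$.

(c) The least size of a basis for $\mathbb U$ under minimal homomorphisms is $\mathfrak c$.

These statements hold for Borel maps and for continuous maps. They also hold with $\mathbb U$ restricted to Borel digraphs.

Thus there is no countable basis. Since both $\mathfrak d=\mathfrak c$ and $\mathfrak d<\mathfrak c$ are consistent, the answer to Matos-Wiederhold's question about size $\mathfrak c$ is independent of ZFC.

**Theorem C.**

(a) The least size of a test family for $\dim_B>\aleph_0$ is $\mathfrak d$. Under Borel order embeddings, the least size of a basis for the Borel quasi orders with $\dim_B>\aleph_0$ is $\mathfrak c$.

(b) A Borel quasi order $P$ has $\dim_BP>2$ if and only if $\mathbb L_0\le_c\operatorname{Inc}P$, where $\mathbb L_0$ is the graph of [CMSV].

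(c) For each finite $k\ge3$ there is a Borel family $(P_t)$ of partial orders such that $\{t:\dim_BP_t\le k\}$ is $\mathbf\Sigma^1_2$-complete. There is no countable test family for $\dim_B>k$.

**Theorem D.** If $P$ is a Borel quasi order in which every point has countably many predecessors, then $\dim_BP\le\dim_B(2^\omega,\le_T)$.

Theorems A and D answer questions 1 and 3. Theorem C(b,c) addresses the bounded case of question 2. We do not classify the quasi orders of countable Borel dimension.

## 2. Preliminaries

The first lemma is a case of the second reflection theorem [K, 35.16].

**Lemma 1.** Let $Y$ be Polish, and let $F_{m,n}\subseteq Y^m\times Y^n$ be analytic for $m,n\in\omega$. Call $K\subseteq Y$ *admissible* if $K^m\times(Y\setminus K)^n$ misses $F_{m,n}$ for all $m,n$. Every analytic admissible set is contained in a Borel admissible set.

*Proof.* Let $\Phi(K,L)$ say that $K^m\times L^n$ misses $F_{m,n}$ for all $m,n$. Let $K$ be analytic and admissible, and put $B_0=Y$.

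Given a Borel set $B_j\supseteq K$, the property $\Phi(\cdot,Y\setminus B_j)$ is $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$ and holds of $K$. The first reflection theorem [K, 35.10] gives a Borel superset of $K$ with this property. Intersect it with $B_j$ to obtain $B_{j+1}$.

The set $\bigcap_jB_j$ is admissible, because any finitely many points outside it lie outside a single $B_j$. ∎

In $\mathcal G_0(E,f)$, call $(s^f_n\,i\,y)_{i\in\mathbb Z_{f(n)}}$ a *block of level $n$*.

**Lemma 2.**

(a) If $n$ is the largest level of an edge in a closed walk, then the walk uses all $f(n)$ edges of a block of level $n$. Up to rotation, the induced cycles are exactly the blocks.

(b) In $D_f$, every nonmeager Borel set contains a block, and every comeager set contains blocks of all levels. In particular, $D_f\in\mathbb U$.

*Proof.* (a) The coordinates above $n$ are constant along the walk. Coordinate $n$ changes only along edges of level $n$, and each of these adds $1$ to it. So the walk uses every edge of a block. An induced cycle using all edges of a block is that block. Conversely, the vertices of a block differ only in one coordinate, so blocks are induced.

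(b) This is the category argument of [RX]. A nonmeager Borel set is comeager in some cylinder $[s^f_n]$. A set comeager in $[s_n^f]$ contains the block $(s^f_n\,i\,y)_i$ for comeager many $y$. ∎

## 3. Proof of Theorem A

Preimages of acyclic sets under homomorphisms are acyclic. So the alternatives exclude each other by Lemma 2(b).

Assume $\vec\chi_B(G)>\aleph_0$. We follow the scheme of Miller [M] and Bernshteyn [B] used in [RX], but introduce a new Polish space at every stage. This lets non-edges survive in the limit without analytic witnesses for them.

For $1\le k\le\infty$, let $\mathcal I_k$ be the $\sigma$-ideal generated by the Borel sets containing no closed walk of length at most $k$. By Lemma 1, it contains every analytic set with no such walk. We have $X\in\mathcal I_1$ and $X\notin\mathcal I_\infty$. Let $\gamma\le\infty$ be least with $X\notin\mathcal I_\gamma$, and put $\mathcal I=\mathcal I_\gamma$.

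A *frame* is a Polish space $Z$ with a finite nonempty family of continuous maps $e_t:Z\to X$. For $N\subseteq X$ put
$$Z[N]=\{z\in Z:e_t(z)\notin N\text{ for all }t\}.$$
A subset of $Z$ is *large* if it meets $Z[N]$ for every $N\in\mathcal I$. The sets that are not large form a $\sigma$-ideal. If $Y$ is large and $N\in\mathcal I$, then $Y\cap Z[N]$ is large. We regard $Z^k$ as a frame with the maps $\bar z\mapsto e_t(z_i)$.

**Lemma 3.** Let $Z$ be a large frame, let $e_s$ be one of its maps, and let $1\le m<\gamma$. There are a finite $k$ with $m<k\le\gamma$ and a large analytic set $W\subseteq Z^k$ such that $(e_s(z_i))_{i\in\mathbb Z_k}$ is an induced cycle for every $\bar z\in W$.

*Proof.* Since $X\in\mathcal I_m$, there is a large Borel set $Y\subseteq Z$ such that $e_s(Y)$ has no closed walk of length at most $m$. For finite $j$ with $2\le j\le\gamma$, let $W_j$ be the analytic set of $\bar z\in Y^j$ such that $(e_s(z_i))_i$ is a closed walk.

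Choose one Borel set $N\in\mathcal I$ such that $W_j\cap Z[N]^j=\emptyset$ whenever $W_j$ is not large. The Borel set $Y'=Y\cap Z[N]$ is large, so the analytic set $e_s(Y')$ is not in $\mathcal I$. Hence it contains a closed walk, and the least length $k$ of such a walk satisfies $m<k\le\gamma$.

The set $W=W_k\cap Z[N]^k$ is nonempty. By the choice of $N$, the set $W_k$ is large, and hence so is $W$. Each $\bar z\in W$ gives a shortest closed walk in $e_s(Y')$. This walk is induced, since an additional edge would give a shorter one. ∎

Fix a selector. We construct $f$ and large frames $(Z_n,(e_t)_{t\in T_n})$, where $T_n=\prod_{i<n}\mathbb Z_{f(i)}$. We fix a complete compatible metric on each $Z_n$ when it is defined. Start with $Z_0=X$ and the identity map.

At stage $n$, apply Lemma 3 to $Z_n$ with $s=s_n^f$. If $\gamma$ is finite, use $m=\gamma-1$. Otherwise use $m=f(n-1)$, or $m=1$ when $n=0$. Let $f(n)$ be the resulting $k$. Thus $f$ is constant or strictly increasing.

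Choose a continuous surjection $(r^n_i)_{i\in\mathbb Z_{f(n)}}:\omega^\omega\to W$, and put $e_{ti}=e_t\circ r^n_i$. This makes $\omega^\omega$ a large frame. Cover it by countably many clopen sets, on each of which all the finitely many maps
$$r^l_{i_l}\circ\cdots\circ r^n_{i_n}\qquad(l\le n)$$
have image of diameter less than $2^{-n}$ in $Z_l$. Let $Z_{n+1}$ be a large member of this cover.

For $x\in X_f$ and fixed $l$, the nonempty sets $r^l_{x(l)}\cdots r^n_{x(n)}(Z_{n+1})$ decrease with $n$ and have vanishing diameters. Their closures therefore meet in a single point $\zeta_l(x)\in Z_l$. The map $\zeta_l$ is continuous and depends only on $x{\restriction}[l,\infty)$. By continuity of $r^l_{x(l)}$,
$$\zeta_l(x)=r^l_{x(l)}(\zeta_{l+1}(x)).$$

On a block of level $n$, the map $\zeta_{n+1}$ has a constant value $z\in Z_{n+1}$. So $\zeta_0$ sends the block to $(e_{s^f_n}(r^n_i(z)))_i$. This is an induced cycle, because $(r_i^n(z))_i\in W$. Every edge lies on a block, so by Lemma 2(a) the map $\zeta_0$ is a minimal homomorphism. ∎

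## 4. The size of a basis

For each $G\in\mathbb U$, use Theorem A to fix $f_G\in\mathcal F$ and a continuous minimal homomorphism from $D_{f_G}$ to $G$.

### Constructing homomorphisms

Coordinatewise reduction modulo $f$ shows that
$$f(n)\mid g(n)\text{ for all }n\quad\Longrightarrow\quad D_g\le_cD_f.\tag{2}$$
In particular, the basic digraphs are not pairwise incomparable under ordinary homomorphisms, contrary to a remark in [MW]. For the Tukey type we need a version of (2) that allows finitely many exceptions.

**Lemma 4.** For $k\ge2$ and $h\in\omega^\omega$ there is $g\in\mathcal F$ such that $D_g\le_cD_f$ for all $f\in\mathcal F$ with $f(0)\le k$ and $f\le^*h$.

*Proof.* For each $N$, define $\theta_N:\omega^\omega\to\omega^\omega$ by
$$\theta_N(x)=\Big\langle\sum_{i<N}x(i)\Big\rangle\,w_N\,\langle x(N)\rangle\,w_{N+1}\,\langle x(N+1)\rangle\cdots .$$
The finite words $w_n$, which depend on $N$, are chosen recursively for $n\ge N$. We require that, when $x$ extends $\eta_n$, the part of $\theta_N(x)$ preceding $x(n)$ equals $\eta_m$ for some $m=m_N(n)\ge N$. This is possible because every word is extended by infinitely many $\eta_m$. Put
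$$g(n)=\Big(k+\sum_{N\le n}h(m_N(n))\Big)!.$$

Given $f$, choose $N$ such that $f(m)\le h(m)$ for all $m\ge N$. Then $f(0)$ divides every $g(n)$, and $f(m_N(n))$ divides $g(n)$ for $n\ge N$. So $\theta_N$ induces a continuous map $X_g\to X_f$. It sends edges of level $n<N$ to edges of level $0$, and edges of level $n\ge N$ to edges of level $m_N(n)$. ∎

### Obstructions to homomorphisms

Homomorphisms may wrap long cycles around short ones, so cycle lengths alone do not give the lower bound. We compare instead the lengths of paths that alternate between two cylinders.

**Lemma 5.** For each $f\in\mathcal F$ there is $b_f\in\omega^\omega$ with the following property. If $g\in\mathcal F$ is strictly increasing, $Y\subseteq X_f$ is comeager and Borel, and $D_f{\restriction}Y\le_BD_g$, then $g\le^*b_f$.

*Proof.* **Choice of $b_f$.** Let $u_0,u_1\in\prod_{i<p}\mathbb Z_{f(i)}$, and read the subscript of $u$ modulo $2$. For every $L$ there are words $v_0,\dots,v_L$ of a common length such that
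$$u_r\,v_r\,y\longrightarrow u_r\,v_{r+1}\,y\tag{3}$$
is an edge of $D_f$ for all $r<L$ and all tails $y$.

Indeed, for $L=0$ take the empty word. To pass from $L$ to $L+1$, choose $n$ and $w$ with $s_n^f=u_Lv_Lw$. Put $v_{L+1}=v_Lw1$, and replace each old $v_r$ by $v_rw0$.

Fix such words for every $u_0,u_1$ and $L\ge1$. Let $\beta(u_0,u_1,L)$ be the maximum of $f(n)$ for $n<p+|v_0|$. Choose $b_f$ eventually dominating the countably many functions $N\mapsto\beta(u_0,u_1,2^N)$.

**Localizing the homomorphism.** Let $\phi:D_f{\restriction}Y\to D_g$ be a Borel homomorphism. For comeager many $z$, the points $\phi(0z)$ and $\phi(1z)$ are defined and adjacent. They therefore have the form $t_0y$ and $t_1y$, with $t_0\ne t_1$ finite words of equal length.

There are countably many pairs $(t_0,t_1)$, so one pair works for comeager many $z$ in some cylinder $[w]$. Put $u_i=iw$ and $\ell=|t_0|$. For comeager many $z$ we then have
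$$u_iz\in Y\quad\text{and}\quad\phi(u_iz)=t_i\,\psi(z)\qquad(i=0,1),$$
where $\psi(z)$ does not depend on $i$. Intersecting countably many translates gives a nonempty set $C$ of such $z$ that is closed under finite changes.

Fix $N$, and let $L=2^N$ and $\beta=\beta(u_0,u_1,L)$. Choose $y$ so that all the tails $v_ry$ in (3) lie in $C$, and put $y_r=\psi(v_ry)$. Reading the subscript of $t$ modulo $2$, we obtain edges
$$t_r\,y_r\longrightarrow t_r\,y_{r+1}\qquad(r<L)$$
of $D_g$. Let $n_r\ge\ell$ be their levels.

Each edge (3) lies on a block of length at most $\beta$. This block is contained in $Y$, because $C$ is closed under finite changes. So the image edge lies on a closed walk of length at most $\beta$. By Lemma 2(a) and monotonicity of $g$,
$$g(n_r)\le\beta\qquad(r<L).\tag{4}$$

**Counting levels.** We have $n_r\ne n_{r+1}$, because $s^g_{n_r}$ extends $t_r$ while $s^g_{n_{r+1}}$ extends $t_{r+1}$.

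We claim that between any two equal terms of $(n_r)$ there is a larger term. Otherwise choose a counterexample $r<r'$ with $r'-r$ least, and put $n=n_r=n_{r'}$. There is at least one term between them, and all such terms are less than $n$.

Index the coordinates of the tails by $[\ell,\infty)$. Both $y_{r+1}$ and $y_{r'}$ agree with $s^g_n$ on $[\ell,n)$, and they agree with each other on $[n,\infty)$. So they are equal. Step $j$ adds $1$ to coordinate $n_j$ and changes nothing else. Hence the largest term strictly between $r$ and $r'$ occurs there at least twice. This is a closer counterexample, which proves the claim.

A sequence with this property and with all terms below $N$ has length at most $2^N-1$. To see this, note that its maximum occurs once, and apply induction on each side of it. Since $L=2^N$, some $n_r$ is at least $N$. By (4), $g(N)\le\beta(u_0,u_1,2^N)$. This holds for every $N$, so $g\le^*b_f$. ∎

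**Lemma 6.** If the homomorphism in Lemma 5 is minimal, then $\operatorname{ran}f$ is an infinite subset of $\operatorname{ran}g$.

*Proof.* The set $Y$ contains blocks of every level, and these are sent to blocks of the same length. So $\operatorname{ran}f\subseteq\operatorname{ran}g$.

For each $n$, some cylinder of length $n$ in $X_g$ has nonmeager preimage. That preimage contains a block, whose image has level at least $n$. So $f$ takes a value at least $g(n)$. ∎

**Lemma 7.** For $g\in\mathcal F$, the set $\Lambda=\{((1,x),(0,x)):x\in X_g\}$ induces a copy of $D_g$ in $\operatorname{Inc}P(D_g)$. Every Borel homomorphism from any $D_f$ to $\operatorname{Inc}P(D_g)$ sends a comeager Borel set into $\Lambda$.

*Proof.* The first assertion is immediate from the definitions.

The edges of $D_g$ of any fixed level $n$ form a closed set, and their endpoints agree below $n$. So the edge relation together with the diagonal is closed. Consequently, if $(p,q)\notin\Lambda$ is an incomparable pair, then $(q,p)$ is outside the closure of $\le$. There are thus basic open sets $U\ni p$ and $V\ni q$ such that no point of $V$ is below a point of $U$. The set $U\times V$ contains no edge of $\operatorname{Inc}P(D_g)$.

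The complement of $\Lambda$ is therefore covered by countably many acyclic Borel sets. Their preimages are meager by Lemma 2(b). ∎

### Proof of Theorem B

(a) If $h\ge f_G$ pointwise, then $D_{h!}\le_cD_{f_G}\le_cG$ by (2). This gives a basis of size at most $\mathfrak d$.

If $\mathcal B\subseteq\mathbb U$ has size less than $\mathfrak d$, choose a strictly increasing $g\in\mathcal F$ with $g\not\le^*b_{f_G}$ for every $G\in\mathcal B$. By Lemma 5, no member of $\mathcal B$ is $\le_BD_g$.

(b) By (2), $D_{f_G\cdot f_H}$ lies below both $G$ and $H$. Given $G$, choose a strictly increasing $h\ge f_G$ with $h\not\le^*b_{f_G}$. Then $D_{h!}\le_cG$, whereas $G\not\le_BD_{h!}$. So there is no minimal element.

For Tukey equivalence, we need maps in both directions under which preimages of bounded sets are bounded. In $\mathbb U$, bounded means having a common lower bound under homomorphisms. The map $G\mapsto(f_G(0),f_G)$ has this property by Lemma 4.

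In the other direction, send $(k,h)$ to $D_g$, where $g\in\mathcal F$ is strictly increasing, $g\ge h$ and $g(0)\ge k$. If $G\le_BD_g$, then $k\le f_G(0)$ by Lemma 2(a), and $h\le^*b_{f_G}$ by Lemma 5.

(c) Choose strictly increasing $g_\alpha\in\mathcal F$, for $\alpha<\mathfrak c$, with pairwise almost disjoint ranges. If $G\in\mathbb U$ has a Borel minimal homomorphism to $D_{g_\alpha}$, then by Lemma 6 the range of $f_G$ is an infinite subset of $\operatorname{ran}g_\alpha$. This holds for at most one $\alpha$, so every basis has size at least $\mathfrak c$. Theorem A gives the upper bound.

All homomorphisms constructed were continuous, all those excluded were Borel, and all the $D_f$ are Borel. This gives the final assertions. ∎

### Proof of Theorem C(a)

By (1), the basis in Theorem B(a) is a test family. By (1) and Lemma 7, every $P(D_g)$ has uncountable Borel dimension. If $g$ is strictly increasing and $G\in\mathbb U$ satisfies $G\le_B\operatorname{Inc}P(D_g)$, then $g\le^*b_{f_G}$ by Lemmas 7 and 5. So every test family has size at least $\mathfrak d$.

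Now suppose $\dim_BQ>\aleph_0$, and put $G=\operatorname{Inc}Q\in\mathbb U$. A Borel order embedding of $Q$ into $P(D_{g_\alpha})$ induces a map from $G$ to $\operatorname{Inc}P(D_{g_\alpha})$ that preserves edges and non-edges. By Lemmas 7 and 6, such an embedding exists for at most one $\alpha$. So a basis under embeddings has size at least $\mathfrak c$. Up to Borel isomorphism there are only $\mathfrak c$ Borel quasi orders. ∎

## 5. Dimension two

We use two known dichotomies.

- [CMSV, Theorem 1.1] There is a Borel graph $\mathbb L_0$ such that an analytic graph $\Gamma$ has no Borel $2$-coloring if and only if $\mathbb L_0\le_c\Gamma$.
- [HKL] A Borel equivalence relation either Borel reduces to equality on $\mathbb R$, or admits a continuous reduction from $E_0$, the relation of eventual equality on $2^\omega$.

Fix a Borel quasi order $P=(X,\le)$, and write $\perp$ for incomparability. An *orientation* is a set $A\subseteq{\perp}$ containing exactly one of $(u,v)$ and $(v,u)$ whenever $u\perp v$. It is *coherent* if $uAvAw$ implies $u\perp w$. Equivalently:

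$(*)$ If $u,u'$ are comparable and both are incomparable with $v$, then $uAv\iff u'Av$.

A coherent orientation with no directed triangle is transitive.

For finite graphs, the next result is due to Ghouila-Houri [GH]. The cells in our proof are modelled on Gallai's modules [G].

**Proposition 8.** If $P$ has a Borel coherent orientation $A$, then it has a Borel transitive orientation.

*Proof.* Let $\Delta$ be the Borel set of triples $\tau=(x_\tau,y_\tau,z_\tau)$ with $x_\tau Ay_\tau Az_\tau Ax_\tau$. Put $\tau^+=(y_\tau,z_\tau,x_\tau)$. Let $S_\tau$ be the set of points comparable with all three vertices of $\tau$.

A point comparable with two vertices of $\tau$ lies in $S_\tau$. Otherwise $(*)$ would orient its pair with the third vertex in both directions.

Say that $w$ is *uniform to* a set $C$ if a single one of the relations $w<u$, $w>u$, $wAu$, $uAw$ holds for all $u\in C$.

**Step 1: there are sets $C_\tau\subseteq X$, with $\{(\tau,u):u\in C_\tau\}$ Borel, satisfying the following.**

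- **(C1)** $x_\tau\in C_\tau$, $y_\tau\notin C_\tau$, and $C_\tau\cap S_\tau=\emptyset$.
- **(C2)** Each $w\notin C_\tau$ is uniform to $C_\tau$, and is comparable with its points exactly when $w\in S_\tau$.
- **(C3)** If $C_\sigma$ meets $C_\tau$ and $C_\sigma\not\subseteq C_\tau$, then $C_\sigma\supseteq C_\tau\cup C_{\tau^+}\cup C_{\tau^{++}}$.

Any failure of these conditions is witnessed by finitely many memberships and non-memberships, subject to a Borel condition. By Lemma 1, it suffices to find an analytic solution.

For $\tau=(x,y,z)$, let $C_\tau$ be the component of $x$ in the comparability graph on $\{u:(u,y,z)\in\Delta\}$. This is analytic uniformly in $\tau$, and (C1) is clear.

For (C2), suppose that $w\notin C_\tau$ is comparable with some point of $C_\tau$. If $w\perp y$, then $wAy$ by $(*)$, so $w\perp z$ by coherence, and $zAw$ by $(*)$. This puts $w$ in $C_\tau$, a contradiction. The case $w\perp z$ is symmetric. So $w$ is comparable with $y$ and $z$, and hence with every $u\in C_\tau$, since $(u,y,z)\in\Delta$. As $u\perp y$, the relation $w\ge y$ forces $w>u$, and $w\le y$ forces $w<u$.

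If instead $w$ is comparable with no point of $C_\tau$, then it is uniform to $C_\tau$ by $(*)$ and connectedness. This proves (C2).

For (C3), connectedness gives $w\in C_\sigma\setminus C_\tau$ comparable with a point of $C_\tau$. Then $w\in S_\tau$, so $w$ is comparable with every point of $U=C_\tau\cup C_{\tau^+}\cup C_{\tau^{++}}$.

The point $y_\sigma$ is incomparable with $w$, so it is outside $U$. It is incomparable with a point of $C_\tau$, so it is outside $S_\tau$. By (C2), it is incomparable with all of $U$. Thus each point of $U$ is outside $S_\sigma$ and comparable with $w\in C_\sigma$. By (C2), it belongs to $C_\sigma$.

From now on fix a Borel solution, and call the sets $C_\tau$ *cells*. We use only (C1)–(C3).

**Step 2: there is a Borel map $\rho:\Delta\to\mathbb R$ with $\rho(\sigma)=\rho(\tau)\iff C_\sigma=C_\tau$.**

By (C3), two cells are nested or disjoint. So $C_\sigma$ meets $C_\tau$ exactly when $x_\sigma\in C_\tau$ or $x_\tau\in C_\sigma$. By (C1) and (C3),
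$$C_\tau\subsetneq C_\sigma\iff x_\tau,y_\tau\in C_\sigma.\tag{5}$$
Hence equality of cells is a Borel equivalence relation on $\Delta$.

Declare $C\lhd C'$ if $C\subsetneq C'$, or if the cells are disjoint and their points $u\in C$, $u'\in C'$ satisfy $u<u'$ or $uAu'$. By (C2), this does not depend on the points chosen. It gives a Borel relation on $\Delta$, and distinct cells are related in exactly one direction.

A reduction from $E_0$ would pull $\lhd$ back to an $E_0\times E_0$-invariant Borel set $T$ such that $T$ and $T^{-1}$ partition the complement of $E_0$. By the topological zero-one law, $T$ and $T^{-1}$ are both meager or both comeager. Either is impossible, since $E_0$ is meager. So [HKL] gives $\rho$, which we regard as an injective function on cells.

**Step 3: reorienting.**

Let *linkage* be the equivalence relation on cells generated by the pairs $(C_\tau,C_{\tau^+})$. It is analytic as a relation on $\Delta$. By (C3) and (5):

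**(L)** If a cell properly contains a cell $C$, then it properly contains every cell linked to $C$.

In particular, distinct linked cells are disjoint.

By (C1) and (C2), the set $S_\tau$ depends only on the cell $C_\tau$. Since $S_\tau=S_{\tau^+}$, all cells in a linkage class have the same set $S$, and are disjoint from it. So points in distinct linked cells are incomparable.

Call $(u,v)$ a *cross pair* if $u\in C$ and $v\in C'$ for distinct linked cells $C,C'$. These cells are unique. Indeed, two candidates for $C$ are nested, and if they differed then by (L) the larger would contain $v$. The same argument applies to $C'$.

Define $A'$ by orienting each cross pair towards the cell with the larger value of $\rho$, and every other pair as in $A$.

The orientation $A'$ is coherent. To see this, let $u,u'$ be comparable and both incomparable with $v$. If $(u,v)\in C\times C'$ is a cross pair, then $u'\notin S$ because $u'\perp v$. So $u'\in C$ by (C2). Thus either both pairs are cross pairs with the same cells, or neither is a cross pair. In both cases $(*)$ holds for $A'$.

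Suppose now that $uA'vA'wA'u$. The pairs in a directed triangle of $A$ are all cross pairs, so at least one of these three pairs is a cross pair. Say it is $(u,v)\in C\times C'$. Let $N$ be the union of the cells linked to $C$. We cannot have $w\in N$, for then $\rho$ would be nondecreasing around the triangle and would increase strictly from $u$ to $v$.

Suppose $(u,w)$ is a cross pair, with cells $D\ni u$ and $D'\ni w$. Since $w\notin N$, we have $D\ne C$, and (L) rules out $D\subsetneq C$. So $C\subsetneq D$, and $v\in D$ by (L). Then $(u,w)$ and $(v,w)$ are oriented alike, a contradiction. Likewise, $(v,w)$ is not a cross pair. Hence $vAwAu$.

Since $w\perp u$, we have $w\notin S$. So $w$ is incomparable with all of $N$, and is uniform to each cell linked to $C$. Following a chain of links from $C$ to $C'$, we find $\tau$, with $C_\tau$ linked to $C$, such that $w$ is not uniform to the vertex set of $\tau$.

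After rotating $\tau$, we have $wAx_\tau$ and $y_\tau Aw$. Thus $\sigma=(x_\tau,y_\tau,w)\in\Delta$. Uniqueness for the cross pair $(x_\tau,y_\tau)$ gives $C_\sigma=C_\tau$. So $w\in C_{\sigma^{++}}\subseteq N$, a contradiction. Therefore $A'$ is transitive.

**Step 4: making the orientation Borel.**

The set $K=A\setminus A'$ is analytic. Indeed, a pair $(u,v)\in A$ belongs to $K$ exactly when there are $\sigma,\tau$ with linked cells such that $u\in C_\sigma$, $v\in C_\tau$ and $\rho(\sigma)>\rho(\tau)$.

The condition on $K\subseteq A$ that reversing its pairs yields a transitive orientation involves only three points at a time. It therefore has the form in Lemma 1, and some Borel subset of $A$ satisfies it. ∎

### Proof of Theorem C(b)

In a symmetric digraph, the acyclic sets are the independent sets. So if $\mathbb L_0\le_c\operatorname{Inc}P$, then $\dim_BP>2$ by (1).

Otherwise, [CMSV] gives a Borel $2$-coloring of the graph formed by the $2$-cycles of $\operatorname{Inc}P$. Let $A$ be one color class. Since $(u,v)$ and $(v,u)$ form a $2$-cycle, $A$ is an orientation and $A^{-1}$ is the other class.

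Suppose $uAvAw$. If $w\le u$, then $(u,v),(v,w)$ is a $2$-cycle in $A$. If $u\le w$, then $(v,u),(w,v)$ is a $2$-cycle in $A^{-1}$. So $A$ is coherent, and Proposition 8 gives a Borel transitive orientation $T$.

We finish as in [DM]. If $u\le v$ and $vTw$, then $w\not\le u$. Also $wTu$ is impossible, since it would give $vTu$. So $u\le w$ or $uTw$. The case $uTv\le w$ is symmetric. Hence ${\le}\cup T$ is a Borel extension of $\le$, and so is ${\le}\cup T^{-1}$. These two extensions witness $\dim_BP\le2$. ∎

## 6. Dimension three and higher

The next construction uses the idea of Yannakakis [Y] of transmitting a vertex color through cliques of incomparable pairs.

**Proposition 9.** For each finite $k\ge3$ and each Borel graph $\Gamma$, there is a Borel partial order $P_k(\Gamma)$ such that $\dim_BP_k(\Gamma)\le k$ if and only if $\Gamma$ has a Borel $k$-coloring.

*Proof.* Fix Borel linear orders on the vertices and on the edges. For an ordered pair $p=(v,w)$ of adjacent vertices, put $\bar p=(w,v)$ and $e(p)=\{v,w\}$.

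For each such $p$, the order has an element $b_p$. Let $B$ be the set of these elements. For each vertex $v$, it also has the elements of
$$Q_v=\{a_{v,i},b_{v,i}:1\le i<k\}\cup\{a_p:p=(v,w)\text{ for some neighbor }w\}.$$
The strict relations are:

- $a_{v,i}<b_{v,j}$ for $i\ne j$, and $a_p<b_{v,j}$ for $a_p\in Q_v$;
- $a_{v,i}<b_q$ for every $b_q\in B$;
- $a_p<b_q$ if $e(p)<e(q)$ or $q=\bar p$;
- $b_p<b_q$ if $e(p)<e(q)$.

This relation is transitive, since every three-element chain ends in two elements of $B$.

**From dimension to a coloring.** Suppose $\dim_BP_k(\Gamma)\le k$. By (1), there is a Borel coloring of the incomparable pairs with $k$ colors and acyclic classes. Give each index $\xi$ the color of the pair $(b_\xi,a_\xi)$. Two indices $\xi,\xi'$ get different colors whenever $a_\xi<b_{\xi'}$ and $a_{\xi'}<b_\xi$.

So the indices $(v,i)$ use $k-1$ different colors, and every $p=(v,w)$ gets the remaining color $c(v)$. Since $p$ and $\bar p$ get different colors, $c$ is a Borel coloring of $\Gamma$.

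**From a coloring to dimension.** Let $c$ be a Borel coloring with values in $\mathbb Z_k$. For $1\le i<k$, let $L_{v,i}$ be the following linear order on $Q_v$:
$$\{a_{v,j}:j\ne i\}<\{a_p\in Q_v\}<b_{v,i}<a_{v,i}<\{b_{v,j}:j\ne i\}.$$
The first and last sets are ordered by $j$. The $a_p$ are ordered by increasing $e(p)$ if $i=1$, and by decreasing $e(p)$ otherwise. Since $k\ge3$, these orders intersect to the given order on $Q_v$.

For $d\in\mathbb Z_k$, let $L_d$ be a Borel linear order with the following four consecutive parts.

1. The sets $Q_v$ with $c(v)\ne d$. Each is an interval ordered by $L_{v,i}$, where $i\equiv d-c(v)\pmod k$. They are grouped by color. Within a color they appear by increasing $v$ if $i=1$, and by decreasing $v$ otherwise.
2. The elements $a_{v,j}$ with $c(v)=d$.
3. The elements of $B$, together with the $a_p\in Q_v$ with $c(v)=d$, sorted by their edges. For each edge at most one $a_p$ is present. If it is, we use the order $b_p<a_p<b_{\bar p}$.
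4. The elements $b_{v,j}$ with $c(v)=d$.

Remaining ties are broken by any Borel linear order. Each $L_d$ extends $P_k(\Gamma)$, and every incomparable pair occurs in both directions:

- Pairs within one $Q_v$ are handled by the orders $L_{v,i}$.
- If $v\ne w$ have the same color, then $Q_v$ and $Q_w$ appear in opposite orders in $L_{c(v)+1}$ and $L_{c(v)+2}$.
- If $c(v)\ne c(w)$, then $Q_v$ lies above $Q_w$ in $L_{c(v)}$ and below it in $L_{c(w)}$.
- The set $Q_v$ lies below $B$ in $L_d$ for $d\ne c(v)$. In $L_{c(v)}$, an element of $Q_v$ is below $b_q$ exactly when this holds in $P_k(\Gamma)$.
- For $p=(v,w)$, the elements $b_p$ and $b_{\bar p}$ appear in opposite orders in $L_{c(v)}$ and $L_{c(w)}$.

So $\dim_BP_k(\Gamma)\le k$. ∎

### Proof of Theorem C(c)

The shift graph on $[\omega]^\omega$ joins $x$ to $x\setminus\{\min x\}$. Todorčević and Vidnyánszky [TV] proved that the closed sets $C\subseteq[\omega]^\omega$ on which it has a Borel $3$-coloring form a $\mathbf\Sigma^1_2$-complete set.

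Let $\Gamma_C$ be the shift graph on $C$, with $k-3$ new vertices adjacent to all other vertices. The orders $P_k(\Gamma_C)$ form a Borel family of suborders of $P_k(\Gamma_{[\omega]^\omega})$. By Proposition 9, the set $\{C:\dim_BP_k(\Gamma_C)\le k\}$ is $\mathbf\Sigma^1_2$-complete.

For a fixed analytic digraph $H$, the condition $H\le_B\operatorname{Inc}P_k(\Gamma_C)$ is $\mathbf\Sigma^1_2$ in $C$, because being a code for a Borel homomorphism is coanalytic. A countable test family would therefore make the complement of a $\mathbf\Sigma^1_2$-complete set $\mathbf\Sigma^1_2$. This is impossible. ∎

## 7. Proof of Theorem D

We adapt the separation argument used by Kumar and Raghavan [KR] for classical dimension, which also appears in [RX, §4]. We need two classical facts.

- There is a perfect set $C\subseteq2^\omega$ in which no element is computable from finitely many others [Sa].
- Every countable Turing ideal is the set of common lower bounds of some pair of reals [Sp].

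Let $(\le_i)_{i<\kappa}$ witness $\dim_B(2^\omega,\le_T)=\kappa$, and let $<_i$ be the strict part of $\le_i$. Given $P=(X,\le)$ as in the theorem, fix a Borel injection $j:X\to C$. Put
$$Y_i=\{(p,q)\in\operatorname{Inc}P:\ j(u)<_ij(q)\text{ for all }u\le p\}.$$

Each $Y_i$ is Borel by the Luzin–Novikov theorem, since the quantifier ranges over countable sections of a Borel set. If $(p,q)\to(p',q')$ is an edge within $Y_i$, then $q\le p'$, so $j(q)<_ij(q')$. Hence $Y_i$ is acyclic.

Let $p,q$ be incomparable. The countable Turing ideal generated by $\{j(u):u\le p\}$ omits $j(q)$. It therefore has an upper bound $z$ with $j(q)\not\le_Tz$. Choose $i$ with $z\le_ij(q)$. Then $j(u)\le_ij(q)$ for all $u\le p$. These inequalities are strict, since $j(u)\not\equiv_Tj(q)$. So the sets $Y_i$ cover $\operatorname{Inc}P$, and $\vec\chi_B(\operatorname{Inc}P)\le\kappa$.

Applying this to the locally countable order $P(D_f)$ shows, by Lemma 7, that $\kappa$ is uncountable. By (1), $\dim_BP\le1+\kappa=\kappa$. ∎
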